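\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of well-posedness for an integro-differential
model of active Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
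\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruna, Burger, Esposito and Schulz on
global existence and uniqueness of weak solutions to a nonlocal
advection-diffusion equation for active Brownian particles. If the speed is cut
off using the $L^1$ norm of the unknown in the angle, the nonlinearity becomes
$1$-Lipschitz on all of $L^1$. One contraction then solves the truncated
equation on the whole time interval. An elementary sign lemma shows that the
truncated and the original equation have the same weak solutions, which gives
existence and uniqueness together. No Galerkin scheme or compactness theorem is
used. The same fixed point also yields continuity of solutions and handles
initial data concentrated in angle.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the well-posedness theory of a
macroscopic equation for active Brownian particles. Such a particle has a
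position $\x$ and an orientation $\theta$, both of which diffuse, and it propels
itself in the direction $\e(\theta)=(\cos\theta,\sin\theta)$. Repulsion slows it
down in crowded regions. A closure of the many-particle dynamics
\cite{Speck,BBESmodel} leads to the equation
\begin{equation}\label{eq:model}
 \partial_t f+\Pe\,\nabla\cdot\big[(1-\rho)f\,\e(\theta)\big]
 =D_e\Delta f+\partial_\theta^2f,
 \qquad \rho(t,\x)=\int_0^{2\pi}f(t,\x,\theta)\ud\theta,
\end{equation}
for the phase space density $f$, with periodic boundary conditions. Here
$\Pe\ge0$ and $D_e>0$ are constants, and $\nabla$, $\Delta$ act on $\x$ only.
The space density $\rho$ obeys
\begin{equation}\label{eq:rho}
 \partial_t\rho+\Pe\,\nabla\cdot\big[(1-\rho)\p\big]=D_e\Delta\rho,
 \qquad \p(t,\x)=\int_0^{2\pi}f(t,\x,\theta)\,\e(\theta)\ud\theta.
\end{equation}
In one space dimension only two orientations remain, and one obtains the crowded
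Goldstein--Taylor system \cite{KEBT,BBESmodel}
\begin{equation}\label{eq:GT}
 \begin{aligned}
 \partial_tf_R+\Pe\,\partial_x[(1-\rho)f_R]&=\partial_x^2f_R+f_L-f_R,\\
 \partial_tf_L-\Pe\,\partial_x[(1-\rho)f_L]&=\partial_x^2f_L+f_R-f_L,
 \end{aligned}
 \qquad \rho=f_R+f_L.
\end{equation}

The main theorem of Bruna, Burger, Esposito and Schulz \cite{BBES} states that
\eqref{eq:model} has a unique global weak solution for every nonnegative $L^2$
datum with $\rho_0\le1$. They replace $1-\rho$ by $(1-\rho_+)_+$, make one
Galerkin approximation in angle and another in space, and pass to each limit
with the Aubin--Lions lemma. Uniqueness needs a separate argument, which couples
an $H^{-1}$ estimate for $f$ with an $L^2$ estimate for $\rho$. Alasio, Guerand
and Schulz \cite{AGS} take this theorem as their starting point and prove
smoothness for positive times. A variant with cross-diffusion is treated in
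\cite{BS,AS}. We know of no simpler proof of the theorem in the literature.

Our proof rests on two observations. The first concerns the cutoff. The
nonlinearity $(1-\rho_+)_+f$ is not globally Lipschitz, because a sign-changing
$f$ can be large while $\rho$ is small. By contrast,
\[
 N(f)=\Big(1-\int_0^{2\pi}|f|\ud\theta\Big)_+f
\]
is $1$-Lipschitz in $L^1$ and satisfies $|N(f)|\le|f|$. The Duhamel map is
therefore a contraction in $L^1$, globally in time, and its iterates stay
bounded in $L^2$. The second observation is that $f$ and $1-\rho$ both solve
Fokker--Planck equations with square-integrable drift, and such equations
preserve nonnegativity. Since no $L^\infty$ bound is required, this applies to
\emph{every} weak solution, with or without the cutoff. The two problems thus
have the same solutions, and uniqueness of the fixed point is uniqueness for
\eqref{eq:model}.

Our contribution is this choice of cutoff and norm, together with the two-way
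use of the sign argument. The tools themselves are known. The plan of truncating
the speed and then removing the truncation by means of \eqref{eq:rho} comes from
\cite{BBES}, where Duhamel's formula also appears, though only in the study of
regularity. Bertucci, Rakotomalala and Toma\v{s}evi\'c \cite{BRT} construct mild
solutions in $L^q_\x L^1_\theta$ for a model of ants. Alasio and Schulz
\cite{AS} use gradient bounds for the periodic heat kernel to prove uniqueness
for the cross-diffusion variant, and Briant and Meunier \cite{BM} solve
alignment models by iteration. The exponential weight in time is Bielecki's
\cite{Bielecki}, and cutting off a nonlinearity by a function of a norm is a
familiar device. The sign lemma is a simple case of the renormalisation method
for equations with $L^2$ drift, \textit{cf.}~\cite{BOP,Porretta}; we prove it in
full.

Section~\ref{sec:main} contains the definitions and statements, and
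Section~\ref{sec:wp} proves the main theorem. Sections~\ref{sec:reg}
and~\ref{sec:vw} are not needed for that proof. They apply the same fixed point
to the two other topics of \cite{BBES}, regularity and very weak solutions. The
appendix proves two textbook facts for completeness.

\section{Preliminaries and main results}\label{sec:main}

Let $\T=\R/2\pi\Z$, $\Omega=\T^2$, $\Upsilon=\Omega\times\T$ and
$Q=(0,T)\times\Upsilon$, where $T>0$ is arbitrary. Function spaces are taken on
these tori, so periodicity is built in, and $H^{-1}$ is the dual of $H^1$. We
write $s_\pm=\max\{\pm s,0\}$ and $\cL=D_e\Delta+\partial_\theta^2$, and set
\[
 W=\big\{u\in L^2(0,T;H^1(\Upsilon)):\
 \partial_tu\in L^2(0,T;H^{-1}(\Upsilon))\big\}.
\]
Recall that $W\subset C([0,T];L^2(\Upsilon))$ \cite[Ch.~III, Lemma~1.2]{Temam}.

\begin{definition}[Weak solution]\label{def:weak}
Let $\F:Q\to\R^2$ be measurable, with $\F(t)\in L^2(\Upsilon)^2$ for a.e.~$t$.
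A function $u\in W$ \emph{solves}
\begin{equation}\label{eq:linear}
 \partial_tu+\nabla\cdot\F=\cL u
\end{equation}
if, for a.e.~$t$ and all $\varphi\in H^1(\Upsilon)$,
\begin{equation}\label{eq:weak}
 \langle\partial_tu,\varphi\rangle=\int_\Upsilon\big(\F\cdot\nabla\varphi
 -D_e\nabla u\cdot\nabla\varphi-\partial_\theta u\,\partial_\theta\varphi\big).
\end{equation}
A \emph{weak solution} of \eqref{eq:model} with datum $f_0$ is a function
$f\in W$ with $f(0)=f_0$ that solves \eqref{eq:linear} with
$\F=\Pe\,(1-\rho)f\e$.
\end{definition}

This is the notion of \cite[Definition~2.2]{BBES}. The flux is admissible since
$f(t),\rho(t)\in H^1(\Upsilon)\subset L^4(\Upsilon)$ for a.e.~$t$. As $H^1$ is
separable, it does not matter whether the exceptional set of times is allowed to
depend on $\varphi$. No sign or pointwise bound is imposed on $f$ or $\rho$.

The main result is \cite[Theorem~2.3]{BBES}.

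\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $f_0\in L^2(\Upsilon)$ satisfy $f_0\ge0$ and
$\rho_0=\int_\T f_0\ud\theta\le1$ a.e. Then \eqref{eq:model} has exactly one
weak solution with datum $f_0$. It satisfies $f\ge0$ and $0\le\rho\le1$ a.e.
\end{theorem}

The counterpart for \eqref{eq:GT} is Theorem~\ref{thm:GT}. The next two
statements are by-products of the proof. They correspond to
\cite[Theorems~2.5 and~2.6]{BBES}, the second with a correction to the space of
test functions that is explained in Remark~\ref{rem:test}.

\begin{theorem}[Regularity]\label{thm:reg}
In Theorem~\ref{thm:main}, if $f_0\in L^\infty(\Upsilon)$, then $f$ is bounded
and continuous on $(0,T]\times\Upsilon$. If $f_0\in C(\Upsilon)$, then
$f\in C([0,T]\times\Upsilon)$.
\end{theorem}

\begin{theorem}[Very weak solutions]\label{thm:vw}
Let $f_0\in L^2(\Omega;H^{-1}(\T))$ be nonnegative, with
$\rho_0(\x)=\langle f_0(\x,\cdot),1\rangle\le1$ a.e. Then \eqref{eq:model} has a
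very weak solution in the sense of Definition~\ref{def:vw}.
\end{theorem}

We close this section with some standard material. Let $\Phi(t)$ be the heat
kernel of $\cL$ on $\Upsilon$, that is, the periodisation of the Gaussian
probability density
\[
 \Gamma(t,\x,\theta)=\frac{1}{4\pi D_et\,\sqrt{4\pi t}}
 \exp\Big(-\frac{|\x|^2}{4D_et}-\frac{\theta^2}{4t}\Big).
\]
We put $S(t)u_0=\Phi(t)*u_0$ and write $Su_0$ for the resulting function on $Q$.
Since $\int_{\R^3}|\x|^2\Gamma=4D_et$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:kernel}
 \|\nabla\Phi(t)\|_{L^1(\Upsilon)}
 \le\int_{\R^3}\frac{|\x|}{2D_et}\,\Gamma\le\frac1{\sqrt{D_et}}.
\end{equation}
Both parts of the next lemma follow by expanding in Fourier series; see
Appendix~\ref{app}.

\begin{lemma}[Duhamel's formula and chain rule]\label{lem:standard}\leavevmode
\begin{enumerate}
\item[(a)] For $u_0\in L^2(\Upsilon)$ and $\F\in L^2(Q)^2$, equation
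\eqref{eq:linear} has exactly one solution $u\in W$ with $u(0)=u_0$. It is
\[
 u(t)=S(t)u_0-\int_0^t\nabla\Phi(t-s)*\F(s)\ud s,
\]
where the convolution includes the scalar product in $\R^2$.
\item[(b)] If $u\in W$ and $\beta\in C^2(\R)$ has bounded second derivative,
then for all $t\in[0,T]$
\[
 \int_\Upsilon\beta(u(t))-\int_\Upsilon\beta(u(0))
 =\int_0^t\langle\partial_tu,\beta'(u)\rangle\ud s.
\]
\end{enumerate}
\end{lemma}

\section{Well-posedness}\label{sec:wp}

For $g\in L^1(\T)$ let $N(g)=(1-\|g\|_{L^1(\T)})_+\,g$. On functions of
$(t,\x,\theta)$, we let $N$ act in $\theta$ for each fixed $(t,\x)$. We shall
compare \eqref{eq:model} with the truncated equation
\begin{equation}\label{eq:trunc}
 \partial_tf+\Pe\,\nabla\cdot\big[N(f)\e\big]=\cL f.
\end{equation}

\subsection{The truncated equation}

\begin{lemma}[The cutoff]\label{lem:N}
The map $N$ is $1$-Lipschitz on $L^1(\T)$, and $|N(g)|\le|g|$ pointwise.
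\end{lemma}

\begin{proof}
The pointwise bound is clear. Write $\|\cdot\|$ for the norm of $L^1(\T)$, and
suppose that $a=\|g\|\le b=\|h\|$. If $a\ge1$, then $N(g)=N(h)=0$. If $a<1$, the
identity
\[
 N(h)-N(g)=(1-b)_+(h-g)+\big[(1-b)_+-(1-a)_+\big]g
\]
gives $\|N(h)-N(g)\|\le(1-a)\|h-g\|+(b-a)a\le\|h-g\|$, because $b-a\le\|h-g\|$.
\end{proof}

Set $\lambda=4\pi\Pe^2/D_e$ and define
\[
 \|g\|_p=\|e^{-\lambda t}g\|_{L^p(Q)},\qquad
 Kg(t)=-\Pe\int_0^t\nabla\Phi(t-s)*\big(g(s)\e\big)\ud s.
\]
On $Q$, the function $e^{-\lambda t}Kg$ is the convolution over
$\R\times\Upsilon$ of $-\Pe\,e^{-\lambda t}\nabla\Phi$ with $e^{-\lambda t}g\e$,
both extended by zero outside $Q$. By \eqref{eq:kernel}, the first factor has
$L^1$ norm at most $\Pe\int_0^Te^{-\lambda t}(D_et)^{-1/2}\ud t\le\frac12$.
Young's inequality therefore gives
\begin{equation}\label{eq:K}
 \|Kg\|_p\le\tfrac12\|g\|_p\qquad(1\le p\le\infty).
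\end{equation}

\begin{lemma}[Fixed point]\label{lem:fix}
For each $h\in L^1(Q)$ there is exactly one $f\in L^1(Q)$ with $f=h+KN(f)$. It
satisfies $\|f\|_p\le2\|h\|_p$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
Integrating Lemma~\ref{lem:N} in $(t,\x)$ and using \eqref{eq:K}, we get
\begin{equation}\label{eq:contr}
 \|KN(f)-KN(g)\|_1\le\tfrac12\|f-g\|_1,\qquad
 \|KN(f)\|_p\le\tfrac12\|f\|_p.
\end{equation}
By the first inequality and Banach's theorem, there is a unique fixed point, and
it is the $L^1$ limit of the iterates $f^0=0$, $f^{j+1}=h+KN(f^j)$. By the
second inequality and induction, $\|f^j\|_p\le2\|h\|_p$. A subsequence converges
a.e., so this bound passes to the limit (by Fatou's lemma if $p<\infty$).
\end{proof}

\subsection{Preservation of sign}

\begin{lemma}[Sign lemma]\label{lem:sign}
Let $u\in W$ solve \eqref{eq:linear}, where $|\F|\le b|u|$ for some
$b\in L^2(Q)$. If $u(0)\ge0$, then $u\ge0$.
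\end{lemma}

\begin{proof}
For $\eps>0$ let $\beta(s)=\sqrt{s^2+\eps^2}-s$. Then $\beta(s)\ge2s_-$ for all
$s$, and $\beta(s)\le\eps$ for $s\ge0$. Moreover,
$\beta''(s)=\eps^2(s^2+\eps^2)^{-3/2}$ is positive and bounded, and
$s^2\beta''(s)\le\eps$. Taking $\varphi=\beta'(u(t))$ in \eqref{eq:weak}, we
find for a.e.~$t$
\[
 \langle\partial_tu,\beta'(u)\rangle
 \le\int_\Upsilon\beta''(u)\big(\F\cdot\nabla u-D_e|\nabla u|^2\big)
 \le\frac1{4D_e}\int_\Upsilon\beta''(u)|\F|^2
 \le\frac{\eps}{4D_e}\int_\Upsilon b^2.
\]
By Lemma~\ref{lem:standard}(b),
\[
 2\int_\Upsilon u(t)_-\le\int_\Upsilon\beta(u(t))
 \le\eps|\Upsilon|+\frac{\eps}{4D_e}\|b\|_{L^2(Q)}^2 .
\]
Now let $\eps\to0$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, a solution means a solution in $W$ with datum $f_0$.

\smallskip
\textit{Step 1 (equation \eqref{eq:trunc} has exactly one solution):}
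If $f\in L^2(Q)$, then $N(f)\in L^2(Q)$. By Lemma~\ref{lem:standard}(a), the
solutions of \eqref{eq:trunc} are thus precisely the functions $f\in L^2(Q)$
with
\begin{equation}\label{eq:mild}
 f=Sf_0+KN(f).
\end{equation}
As $Sf_0\in L^2(Q)\subset L^1(Q)$, Lemma~\ref{lem:fix} with $p=2$ shows that
there is exactly one.

\smallskip
\textit{Step 2 (equations \eqref{eq:model} and \eqref{eq:trunc} have the same
solutions):}
Let $f$ solve either equation. Its flux is $\Pe\,vf\e$, where
\[
 v=1-\rho\qquad\text{or}\qquad v=(1-\|f\|_{L^1(\T)})_+.
\]
In both cases $v$ is independent of $\theta$ and lies in $L^2(Q)$.
Lemma~\ref{lem:sign} with $b=\Pe|v|$ gives $f\ge0$. Hence
$\|f\|_{L^1(\T)}=\rho$, and $|v|\le|1-\rho|$ in both cases.

Next, integrate the equation in $\theta$; that is, use $\int_\T\varphi\ud\theta$
as the test function in \eqref{eq:weak}. This shows that $1-\rho$, regarded as a
function on $Q$ independent of $\theta$, belongs to $W$ and solves
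\eqref{eq:linear} with $\F=-\Pe\,v\p$. We have $|\F|\le\Pe|\p|\,|1-\rho|$, and
$|\p|\in L^2(Q)$ because $f\in L^2(Q)$. Since $1-\rho_0\ge0$,
Lemma~\ref{lem:sign} gives $\rho\le1$.

It follows that $N(f)=(1-\rho)f$, so $f$ solves both equations. With Step~1,
this proves the theorem.
\end{proof}

\begin{remark}[Stability]
Let $f,\tilde f$ be the solutions with data $f_0,\tilde f_0$, and let
$M=\sup_te^{-\lambda t}\|f(t)-\tilde f(t)\|_{L^1(\Upsilon)}<\infty$. From
\eqref{eq:mild}, \eqref{eq:kernel} and Lemma~\ref{lem:N} we get
$M\le\|f_0-\tilde f_0\|_{L^1(\Upsilon)}+M/2$. Thus
\[
 \|f(t)-\tilde f(t)\|_{L^1(\Upsilon)}
 \le2e^{4\pi\Pe^2t/D_e}\,\|f_0-\tilde f_0\|_{L^1(\Upsilon)},
\]
with a constant that does not depend on the data.
\end{remark}

\subsection{The 1D model}

\begin{theorem}[Well-posedness for the 1D model]\label{thm:GT}
Let $f_{R,0},f_{L,0}\in L^2(\T)$ be nonnegative, with sum at most $1$. Then
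\eqref{eq:GT} has exactly one weak solution with these data such that
$f_R,f_L\in L^2(0,T;H^1(\T))\cap H^1(0,T;H^{-1}(\T))$. It satisfies
$f_R,f_L\ge0$ and $\rho\le1$.
\end{theorem}

\begin{proof}
Take $\Omega=\T$ and $D_e=1$, and let $\theta$ range over the group $\{0,\pi\}$
with counting measure. Replace $\e(\theta)$ by $\cos\theta$ and
$\partial_\theta^2u$ by $u(\theta+\pi)-u(\theta)$. The angular factor of $\Phi$
becomes the probability vector $\frac12(1\pm e^{-2t})$, so \eqref{eq:kernel} and
Lemma~\ref{lem:standard} still hold, with angular eigenvalues $0$ and $2$ in
place of $n^2$. The angular term discarded in the proof of Lemma~\ref{lem:sign}
is now
\[
 -\int_\T(u_R-u_L)\big(\beta'(u_R)-\beta'(u_L)\big)\ud x,
\]
which is nonpositive because $\beta$ is convex. The rest of the proof of
Theorem~\ref{thm:main} is unchanged.
\end{proof}

\section{Regularity}\label{sec:reg}

Continuity can be read off from \eqref{eq:mild}. For higher regularity and for
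bounds uniform in time, see \cite{AGS}.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Lemma~\ref{lem:fix} with $p=\infty$ gives
$|f|\le2e^{\lambda t}\|f_0\|_{L^\infty(\Upsilon)}$. Hence $KN(f)$ is the
convolution over $\R\times\Upsilon$ of an integrable function with a bounded
one, and is therefore continuous on $[0,T]\times\Upsilon$. The other term in
\eqref{eq:mild} is $Sf_0$. It is smooth for $t>0$, and it is continuous up to
$t=0$ when $f_0$ is continuous, since $\Phi(t)$ is an approximate identity.
\end{proof}

\section{Extension to very weak solutions}\label{sec:vw}

We now allow data such as $f_0=a(\x)\delta_0(\theta)$, for which all particles
start with the same orientation. The Fourier multiplier
$J=(1-\partial_\theta^2)^{-1/2}$ maps $L^2(\Omega;H^{-1}(\T))$ isometrically
onto $L^2(\Upsilon)$, commutes with $S(t)$, and maps $W$ into itself. Let
\[
 Z=JH^1(\Upsilon)=H^1(\Omega;H^1(\T))\cap L^2(\Omega;H^2(\T)).
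\]
By Parseval's identity, the condition $Jf\in W$ is equivalent to
\[
 f\in L^2(Q)\cap L^2\big(0,T;H^1(\Omega;H^{-1}(\T))\big),\qquad
 \partial_tf\in L^2(0,T;Z'),
\]
and it implies $f\in C([0,T];L^2(\Omega;H^{-1}(\T)))$.

\begin{definition}[Very weak solution]\label{def:vw}
A \emph{very weak solution} of \eqref{eq:model} is a function $f\ge0$ with
$Jf\in W$, $\rho\le1$ and $f(0)=f_0$, such that for a.e.~$t$ and all
$\varphi\in Z$
\begin{equation}\label{eq:vw}
 \langle\partial_tf,\varphi\rangle
 =\Pe\int_\Upsilon(1-\rho)f\e\cdot\nabla\varphi
 -D_e\langle\nabla f,\nabla\varphi\rangle
 +\int_\Upsilon f\,\partial_\theta^2\varphi.
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:vw}]
\textit{Step 1 (construction):}
Let $h=Sf_0$. By Lemma~\ref{lem:standard}(a), $Jh=SJf_0\in W$, so
$h\in L^2(Q)$. Lemma~\ref{lem:fix} provides $f\in L^2(Q)$ with $f=h+KN(f)$.

\smallskip
\textit{Step 2 (bounds):}
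The function $S(\eps)f_0$ is smooth and nonnegative. Its space density is an
average of $\rho_0$, hence at most $1$. Let $f^\eps$ be the solution given by
Theorem~\ref{thm:main} for this datum, so that $f^\eps=S(\eps)h+KN(f^\eps)$. By
\eqref{eq:contr},
\[
 \|f^\eps-f\|_1\le2\|S(\eps)h-h\|_1\to0\qquad\text{as }\eps\to0.
\]
Therefore $f\ge0$, $\rho\le1$ and $N(f)=(1-\rho)f$.

\smallskip
\textit{Step 3 (the equation):}
By Lemma~\ref{lem:standard}(a), $w=KN(f)$ belongs to $W$, vanishes at $t=0$, and
solves \eqref{eq:linear} with $\F=\Pe\,(1-\rho)f\e$. Hence $Jf=Jh+Jw\in W$ and
$f(0)=f_0$. Given $\varphi\in Z$, test the equation for $w$ with $\varphi$ and
the heat equation for $Jh$ with $J^{-1}\varphi$. The sum of the two identities
is \eqref{eq:vw}.
\end{proof}

\begin{remark}[The test space]\label{rem:test}
In \cite{BBES}, very weak solutions are defined with the larger space
$Y=H^1(\Upsilon)\cap L^2(\Omega;H^2(\T))$ in place of $Z$. However, $\nabla f(t)$
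lies only in $L^2(\Omega;H^{-1}(\T))$, so the pairing
$\langle\nabla f,\nabla\varphi\rangle$ requires
$\nabla\partial_\theta\varphi\in L^2$, that is, $\varphi\in Z$. The condition
$\partial_tf\in L^2(0,T;Y')$ can in fact fail. Take $\Pe=0$ and
$f_0=a(\x)\delta_0(\theta)$ with $0\le a\le1$ and $a\notin H^{1/4}(\Omega)$.
Writing $\mu=D_e|\kk|^2+n^2$ and keeping only the terms with $n^2\le|\kk|$, we
find
\[
 \|\partial_tf\|_{L^2(0,T;Y')}^2\simeq
 \sum_{\kk\in\Z^2,\,n\in\Z}|\hat a(\kk)|^2\,
 \frac{\mu\,(1-e^{-2\mu T})}{1+|\kk|^2+n^4}
 \gtrsim\sum_{\kk\in\Z^2}|\kk|^{1/2}|\hat a(\kk)|^2=\infty.
\]
This has no bearing on Theorem~\ref{thm:main}.
\end{remark}

\appendix
\section{Duhamel's formula and the chain rule}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
(a) Let a hat denote the Fourier coefficient of index $(\kk,n)\in\Z^2\times\Z$,
and put $\mu=D_e|\kk|^2+n^2$. Trigonometric polynomials are dense in
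$H^1(\Upsilon)$. Hence, for $u\in W$, \eqref{eq:weak} is equivalent to the family
of equations $\hat u'+\mu\hat u=-i\kk\cdot\hat\F$. Given the initial condition,
their only solution is
\[
 \hat u(t)=e^{-\mu t}\hat u_0-\int_0^te^{-\mu(t-s)}\,i\kk\cdot\hat\F(s)\ud s.
\]
This is the stated formula, because $S(t)$ has symbol $e^{-\mu t}$. It remains
to check that these coefficients define an element of $W$. The zero mode is
constant. For the other modes, Young's inequality in time gives
\[
 \sqrt\mu\,\|\hat u\|_{L^2(0,T)}\le|\hat u_0|+D_e^{-1/2}\|\hat\F\|_{L^2(0,T)}.
\]
Squaring and summing, we get $u\in L^2(0,T;H^1)$, and then
$\partial_tu=\cL u-\nabla\cdot\F\in L^2(0,T;H^{-1})$.

(b) For the Fourier partial sums $u_m$ of $u$, the identity is the ordinary
chain rule. We have $u_m(t)\to u(t)$ in $L^2(\Upsilon)$ for every $t$, and
$\beta'$ is Lipschitz, so the left-hand sides converge. The functions
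$\beta'(u_m)$ are bounded in $L^2(0,T;H^1)$ and converge to $\beta'(u)$ in
$L^2(Q)$, hence weakly in $L^2(0,T;H^1)$. Since $\partial_tu_m\to\partial_tu$
strongly in $L^2(0,T;H^{-1})$, the right-hand sides converge as well.
\end{proof}

\end{document}
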